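# The price of evolving privacy: minimax nonparametric drift estimation for i.i.d. diffusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ independent copies of a diffusion in $\mathbb R^d$, each sampled at $n$ dates. Every observation, or every pair of consecutive observations, is published through an $\alpha$-locally differentially private channel. Under a high-frequency condition, we determine the minimax risk for a $\beta$-Hölder drift up to constants, for every dimension, every smoothness and every $\alpha\le1$. Privacy leaves the rate unchanged exactly when $n\alpha^2\gtrsim N^{2/(2\beta+d)}$. Below this threshold the problem becomes ill-posed, of degree one if $d=1$ and of degree two if $d\ge2$. Access to pairs does not improve the rate when $d=1$, and creates a third regime when $d\ge2$. The rates are attained by non-interactive Laplace mechanisms. The lower bounds also cover sequential interaction across individuals, and rest on a sharp bound for the Fisher information of a diffusion seen through arbitrary private channels.

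## 1 Introduction

Many sensitive data sets record how individuals change over time, such as the successive measurements of a patient or the positions of a phone. Under local differential privacy (LDP), each record is randomized before anyone else sees it. For independent records, the statistical cost is well understood. For instance, the squared $L^2$ risk for a $\beta$-smooth density on $[0,1]$ deteriorates from $N^{-2\beta/(2\beta+1)}$ to $(N\alpha^2)^{-\beta/(\beta+1)}$ [5, 8].

Much less is known for dependent records. Amorino and Gloter [1] studied vectors whose components are privatized separately. For stationary Gaussian sequences, Issartel and Roueff [13] proved that privacy multiplies the effective sample size by $\alpha^4$, and Issartel, Ly and Roueff [12] extended this to sequential interaction. Those two proofs reduce the problem to a process with finite-range dependence. High-frequency observations of a continuous path, by contrast, are all strongly dependent.

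The framework for such paths is due to Amorino, Gloter and Halconruy [2]. They observe $N$ scalar diffusions at $n$ dates, privatize each pair of consecutive observations, and construct an asymptotically normal estimator of a scalar drift parameter. They leave rate optimality and the multidimensional case open. They also set aside channels that see a single date, expecting these to perform worse.

We determine how much can be learned about the entire drift function in this framework, in every dimension and for both types of channel. The model is
$$dX^i_t=b(X^i_t)\,dt+dW^i_t,\qquad t\in[0,1],\quad i=1,\dots,N. \tag{1}$$
Without privacy, the benchmark risk is $N^{-2\beta/(2\beta+d)}$; see [6, 7] for the scalar theory. Put
$$\kappa=n\alpha^2,\qquad w=(1\vee\kappa)^{-1/2},\qquad \nu=d\wedge2 .$$
Let $\iota=0$ for channels that see one date and $\iota=1$ for channels that see two consecutive dates. Define
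$$\rho_\iota(h)=1\wedge\Big\{\Big(\frac hw\Big)^d\big[(\kappa h^2)^\nu+\iota\alpha^2\big]\Big\},\qquad h^\star_\iota=\sup\{h\in(0,1]:\ Nh^{2\beta+d}\rho_\iota(h)\le1\}. \tag{2}$$
**Our main result is that the minimax risk is of order $(h_\iota^\star)^{2\beta}$**, provided the sampling is of high frequency in the sense of Assumption 3.

The quantity $\rho_\iota(h)$ is the fraction of the information on details of size $h$ that survives the best privatization. Its form has the following interpretation. The public data can locate a path to within $w$, so details larger than $w$ are fully visible. For smaller details, the information is shared among the $(w/h)^d$ cells that cannot be told apart.

The bracket in (2) describes how a small detail is detected. If $d=1$, it changes the law of the position, which gives the term $\kappa h^2$. If $d\ge2$, a divergence-free detail may leave that law unchanged. It is then visible only in correlations between releases, which gives $(\kappa h^2)^2$, or in a privatized increment, which gives $\alpha^2$.

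Several ingredients come from earlier work:

- Our reduction to binary channels is a variant of the rejection sampling of Bassily and Smith [4].
- Combining a trace bound on private Fisher information with the van Trees inequality follows Barnes, Chen and Özgür [3].
- Locating a point from periodic queries at dyadic scales is used by Joseph et al. [14].
- Moment conditions built from the generator go back to Hansen and Scheinkman [11].

The main new ingredient is the information bound of Proposition 1.

Section 2 presents the framework. Section 3 gives the procedure and the results, which are discussed in Section 4. Appendix A collects auxiliary results. Appendices B and C prove the main and auxiliary results, respectively.

## 2 Mathematical framework

### 2.1 Setting and assumptions

In (1), the $W^i$ are independent standard Brownian motions in $\mathbb R^d$. The initial values are i.i.d. with unknown law $\mu$, and independent of the $W^i$. The grid times are $t_j=j\Delta$, where $\Delta=1/n$. Fix $\beta,B,R>0$ and set $\bar\beta=\lceil\beta\rceil-1$.

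**Assumption 1.** The drift belongs to the ball $\mathcal H(\beta,B)$ of maps $\mathbb R^d\to\mathbb R^d$ whose derivatives of order at most $\bar\beta$ are bounded by $B$, and whose derivatives of order $\bar\beta$ are $(\beta-\bar\beta)$-Hölder with constant $B$.

**Assumption 2.** The initial law satisfies $\mu(\{|x|\le R\})\ge1/2$.

**Assumption 3** (High frequency). For a fixed $\epsilon>0$, $h^\star_1\ge n^{-1/2+\epsilon}$.

Assumption 3 says that the target resolution is coarser than the displacement during one step. It also holds for $h_0^\star$, since $h^\star_0\ge h^\star_1$. It is satisfied for every $\alpha$ if $N\le n^{(2\beta+d)(1/2-\epsilon)}$. For $\beta\ge1$, this includes the regime $N\Delta\to0$ of [2].

We write $L_b=\frac12\sum_l\partial_l^2+b\cdot\nabla$ for the generator, $P_t$ for the semigroup and $p_t(x,y)$ for the transition density. The constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $d,\beta,B,R,\epsilon$.

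### 2.2 Problem formulation

Let $\alpha\in(0,1]$. A Markov kernel $Q$ into a standard Borel space is $\alpha$-LDP if $Q(\cdot\mid x)\le e^\alpha Q(\cdot\mid x')$ for all inputs $x,x'$.

In a *two-point mechanism*, individual $i$ publishes
$$Z^i_j\sim Q^i_j(\cdot\mid X^i_{t_{j-1}},X^i_{t_j}),\qquad j=1,\dots,n,$$
where each $Q^i_j$ is $\alpha$-LDP. The kernels may depend measurably on a public random seed and on all releases of individuals $1,\dots,i-1$. Given these variables and the paths, $Z^i_1,\dots,Z^i_n$ are independent. In a *one-point mechanism*, the input of $Q^i_j$ is $X^i_{t_j}$ alone. A mechanism is *non-interactive* if its kernels are fixed in advance, as in [2].

The minimax risk is
$$\mathcal R_\iota=\inf_{Q}\ \inf_{\hat b}\ \sup_{b,\mu}\ \mathbb E\int_{[0,1]^d}|\hat b(x)-b(x)|^2dx .$$
Here $Q$ ranges over one-point mechanisms if $\iota=0$ and over two-point mechanisms if $\iota=1$. The estimator is a function of the public data, and $(b,\mu)$ satisfies Assumptions 1 and 2.

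## 3 Statistical procedure and main results

### 3.1 Privatization mechanism and estimation procedure

Take a bandwidth $h$ with $1/h\in\mathbb N$. Partition $[0,2)^d$ into cubic cells $I_k$ of side $h$ and centre $x_k$. Let $\mathbf m_k(x)$ be the column of monomials of degree at most $\bar\beta$ in $(x-x_k)/h$, multiplied by $\mathbf 1_{I_k}(x)$. The constants $\Lambda$, $c_1$ and $C_1$ below are fixed in Appendix B.2.

**The mechanism.** A finite family of real functions has *mass* $\mathsf m$ if the sum of their absolute values is everywhere at most $\mathsf m$. Vectors and complex numbers are split into real entries. At each date, the data holder evaluates a bounded number $K_0$ of families, listed below. Each entry of a family of mass $\mathsf m$ receives independent Laplace noise of scale $2K_0\mathsf m/\alpha$. The release is $\alpha$-LDP by the triangle inequality. Each published entry is an unbiased *proxy*, with noise variance $O(\mathsf m^2/\alpha^2)$.

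**Locating the path.** Let $\tau$ be the least multiple of $\Delta$ with $\tau\ge h^2\vee(\Lambda/\kappa)$. Let $r=2^{-l_0}$ be the least integer power of $2$ with $r^2\ge\Lambda\tau$.

Suppose that $r\le1/8$, which we call the *tracked case*. Put $e_l(y)=\exp(2\pi\mathrm i\,2^ly)$. For each coordinate $y$ of the position, publish $2^{-(l_0-l)/4}e_l(y)$ for $0\le l\le l_0$. This family has bounded mass.

For a grid time $s\ge1/2$, let $\bar e_l$ be the average of the resulting proxies for $e_l$ over the grid times in $(s-2^{l_0-l}\tau,s]$. The corresponding coordinate of $\hat X_s$ is the least minimizer over $y\in[0,1]$ of $\max_l|\bar e_l-e_l(y)|$. With $\|\cdot\|$ the sup-distance to $\mathbb Z^d$, set
$$A_k(s)=\mathbf 1\{\|\hat X_s-x_k\|\le r\}.$$

If $r>1/8$, which we call the *untracked case*, redefine $r=1$ and $\tau=\Delta\lfloor n/8\rfloor$, and set $A_k\equiv1$.

**Estimating equations for $d\ge2$.** Let $\ell\le c_1h^2$ be a positive multiple of $\Delta$. With the sine taken coordinatewise, define
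$$\varsigma_t=\frac\Delta\ell\sum_{u\in\{\Delta,\dots,\ell\}}\sin\frac{X_{t+u}-X_t}{\sqrt\ell},\qquad \Gamma_b(x)=\ell^{-1/2}\,\mathbb E[\varsigma_t\mid X_t=x].$$
Summing over the grid times in $[1/2,3/4]$, put
$$Y_k=\frac{\Delta}{h^d\sqrt\ell}\sum_tA_k(t)\,\mathbf m_k(X_t)\varsigma_t^\top,\qquad \Sigma_k=\frac\Delta{h^d}\sum_tA_k(t)\,(\mathbf m_k\mathbf m_k^\top)(X_t). \tag{3}$$
A proxy for $\Sigma_k$ is obtained by publishing the family $(\mathbf m_k\mathbf m_k^\top)_k$. For $Y_k$ there are two schemes.

- *Two-point scheme.* Take $\ell=\Delta$. On input $(x,x')$, publish the family $\mathbf m_k(x)\sin((x'-x)/\sqrt\Delta)^\top$.
- *One-point scheme.* Take $\ell=\Delta\lfloor c_1h^2/\Delta\rfloor$. For each coordinate $y$ of $x$, publish $\mathbf m_k(x)e^{-\mathrm iy/\sqrt\ell}$ and $e^{\mathrm iy/\sqrt\ell}$. Multiply the first proxy at time $t$ by the second at time $t+u$, and take the imaginary part.

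All these families have bounded mass.

**Estimating equations for $d=1$.** Fix a probability density $K\in C_c^\infty(-1/2,1/2)$, and put $K_k=h^{-1}K((\cdot-x_k)/h)$. In the tracked case, give each cell $I_k\subset[0,1]$ a partner $k'=k+\lceil3r/h\rceil$, and let $\mathbf m$ stack $\mathbf m_k$ and $\mathbf m_{k'}$. For $(e,e')=(k,k')$ and $(e,e')=(k',k)$, define a vector function $f$ by
$$f(-\infty)=0,\qquad f'=K_e\mathbf m_e-\Big(\int K_e\mathbf m_e\Big)K_{e'} .$$
In the untracked case, use only $e=k$, omit the second term, and take $\mathbf m=\mathbf m_k$.

Publish the families of all the functions $f$, $f''$ and $f'\mathbf m^\top$. Their masses are $O(r/h)$, $O(h^{-2})$ and $O(h^{-1})$, respectively.

Fix a nonnegative $\chi\in C_c^\infty(0,2)$ equal to $1$ on $[1/2,3/2]$. Let $\mathcal S$ be the set of multiples of $2\tau$ in $[1/2,1-2\tau]$, and put $\chi_e(t)=\sum_{s\in\mathcal S}A_e(s)\chi((t-s)/\tau)$. Summing over all grid times, define
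$$Y^{(e)}=-\Delta\sum_t\big[\chi_e'(t)f(X_t)+\tfrac12\chi_e(t)f''(X_t)\big],\qquad \Sigma^{(e)}=\Delta\sum_t\chi_e(t)(f'\mathbf m^\top)(X_t). \tag{4}$$
Stack these over $e$ to obtain $Y_k$ and a square matrix $\Sigma_k$. This is a one-point scheme.

**The estimator.** Let $\bar Y_k$ and $\bar\Sigma_k$ be the averages, over the individuals, of the proxies for $Y_k$ and $\Sigma_k$. Let $\hat\Theta_k$ minimize $|\bar Y_k-\bar\Sigma_k\Theta|$ over $|\Theta|\le C_1$.

If $d=1$, set $\hat b=\hat\Theta_k^\top\mathbf m$ on $I_k$.

If $d\ge2$, fix a sequence in $\mathcal H(\beta,B)$ that is dense for locally uniform convergence. On $I_k$, let $\hat b$ be its first element $b'$ that minimizes $\sup_{I_k}|\Gamma_{b'}-\hat\Theta_k^\top\mathbf m_k|$ to within $h^\beta$.

### 3.2 Main results: matching lower and upper bounds

**Theorem 1** (Lower bound). *There is $R_0=R_0(d,\beta,B)$ such that, if $R\ge R_0$ and $h^\star_\iota\ge n^{-1/2}$, then*
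$$\mathcal R_\iota\ge c\,(h^\star_\iota)^{2\beta}.$$

**Theorem 2** (Upper bound). *Under Assumption 3,*
$$\mathcal R_\iota\le C\,(h^\star_\iota)^{2\beta}.$$
*The bound is attained by a non-interactive Laplace mechanism that uses the same kernel for all individuals and dates.*

In the rest of this section, $R\ge R_0$ and Assumption 3 holds.

**Corollary 1** (Minimax rates). *Put $\tilde N=N(1\vee\kappa)^{d/2}$. If $d=1$, then*
$$\mathcal R_0\asymp\mathcal R_1\asymp1\wedge\Big\{N^{-\frac{2\beta}{2\beta+1}}\vee(\tilde N\kappa)^{-\frac\beta{\beta+2}}\Big\}.$$
*If $d\ge2$, then*
$$\mathcal R_0\asymp1\wedge\Big\{N^{-\frac{2\beta}{2\beta+d}}\vee(\tilde N\kappa^2)^{-\frac\beta{\beta+d+2}}\Big\},$$
$$\mathcal R_1\asymp1\wedge\Big\{N^{-\frac{2\beta}{2\beta+d}}\vee\Big[(\tilde N\kappa^2)^{-\frac\beta{\beta+d+2}}\wedge(\tilde N\alpha^2)^{-\frac\beta{\beta+d}}\Big]\Big\}.$$

In dimension one, each private observation can therefore be destroyed as soon as it has been randomized, with no loss in rate.

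**Corollary 2** (When privacy is free). *Let $N\to\infty$, with $n$ and $\alpha$ depending on $N$. For either value of $\iota$,*
$$\mathcal R_\iota=O\big(N^{-2\beta/(2\beta+d)}\big)\quad\Longleftrightarrow\quad \liminf\ n\alpha^2N^{-2/(2\beta+d)}>0 .$$

### 3.3 Convergence rate under effective privacy constraints

The effective privacy level of [2] is $\alpha_{\rm eff}=n\alpha$, which bounds the privacy loss of a whole path. Suppose that $\alpha_{\rm eff}\le1$. Then $\kappa\le1$ and $\kappa^2\le\alpha^2$. Up to truncation at $1$, Corollary 1 gives
$$\mathcal R_0\asymp\mathcal R_1\asymp\Big(\frac{N\alpha_{\rm eff}^2}{n}\Big)^{-\frac\beta{\beta+2}}\qquad(d=1),$$
$$\mathcal R_0\asymp\Big(\frac{N\alpha_{\rm eff}^4}{n^2}\Big)^{-\frac\beta{\beta+d+2}},\qquad \mathcal R_1\asymp\Big(\frac{N\alpha_{\rm eff}^2}{n^2}\Big)^{-\frac\beta{\beta+d}}\qquad(d\ge2).$$
Thus, when a fixed budget is spread evenly over the dates, consistency requires $N\gg n$ in dimension one and $N\gg n^2$ in every higher dimension.

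## 4 Concluding remarks

The table summarizes the regimes for two-point mechanisms.

| Resolution | Order of $\rho_1(h)$ | Optimal scheme |
|---|---|---|
| $h>w$ | $1$ | one-point |
| $h\le w$, $d=1$ | $(h/w)\,\kappa h^2$ | one-point, generator equations |
| $h\le w$, $d\ge2$, $h^2\ge1/(n\alpha)$ | $(h/w)^d\kappa^2h^4$ | one-point, correlations |
| $h\le w$, $d\ge2$, $h^2<1/(n\alpha)$ | $(h/w)^d\alpha^2$ | two-point, increments |

All regimes are compatible with Assumption 3. For example, if $\alpha=n^{-1/4}$ and $d\ge2$, the transitions occur at $h=n^{-1/4}$ and $h=n^{-3/8}$. By monotonicity, the rates also hold for date-dependent levels $\alpha_j\asymp\alpha$.

The results have the following limits. The diffusion matrix is the identity, and the procedure uses $\beta$. For $d\ge2$, we make no claim about the computational cost of the final inversion. We do not treat resolutions at or below $n^{-1/2}$. Finally, Theorem 1 does not cover kernels that depend on earlier releases of the same individual.

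# Appendix

## A Preliminary results

We use three published results.

**Interior Schauder estimates** [9, Chapter 3]. Let $\gamma=(\beta\wedge1)/2$ and $\varrho\le1$. Suppose that $\partial_sH=L_{\pm b}H$ and $|H|\le1$ on $(s_0-\varrho^2,s_0]\times\{|z-x|<\varrho\}$. Then, at time $s_0$ and on $\{|z-x|\le\varrho/2\}$,
$$|\nabla^qH|\le C\varrho^{-q},\qquad[\nabla^qH]_\gamma\le C\varrho^{-q-\gamma},\qquad q=0,1,2, \tag{5}$$
where $[\cdot]_\gamma$ is the Hölder seminorm. In particular, $\|L_bP_tf\|_\infty\le Ct^{-1}\|f\|_\infty$ for $t\le1$. Since $\partial_t^qP_t=(L_bP_{t/q})^q$, it follows that
$$\|\partial_t^qP_tf\|_\infty\le C_qt^{-q}\|f\|_\infty,\qquad t\le1,\ q\ge1. \tag{6}$$

**Bonami's inequality** [15, Chapter 9]. Let $\operatorname{Av}$ be the uniform average over sign vectors $\xi$, and put $\xi_{\mathcal A}=\prod_{j\in\mathcal A}\xi_j$. Then
$$\Big(\operatorname{Av}\Big|\sum_{\mathcal A}c_{\mathcal A}\xi_{\mathcal A}\Big|^4\Big)^{1/2}\le\sum_{\mathcal A}3^{|\mathcal A|}c_{\mathcal A}^2 .$$

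**The van Trees inequality** [10]. Consider a regular scalar model with Fisher information $\mathcal J(\theta)$. Under the prior $\delta^{-1}\cos^2(\pi\theta/2\delta)$ on $[-\delta,\delta]$, every estimator has Bayes quadratic risk at least $(\mathbb E\mathcal J+\pi^2/\delta^2)^{-1}$.

The following lemmas are proved in Appendix C.

**Lemma 1.** *For $t\le3$,*
$$ce^{-B|x-y|}\le t^{d/2}e^{|x-y|^2/2t}\,p_t(x,y)\le Ce^{B|x-y|}.$$
*For $1/4\le u\le t\le1$, the density of $X_t$ is at most $C$ everywhere and at least some $c_0>0$ on $[0,2]^d$. Moreover,*
$$\mathbb E[|X_t-X_u|^2;X_t\in dx]\le C(t-u)\,dx.$$

**Lemma 2** (Binary channels). *Let $\alpha\le1/5$ and $a=2(e^\alpha-1)$, so that $a\le\frac12\wedge3\alpha$. The output of any $\alpha$-LDP kernel can be generated from public randomness, independent of the input $x$, and one bit $\xi$. Given the public randomness, $\mathbb P(\xi=\pm1\mid x)=(1\pm ag(x))/2$ for some function $g$ with $|g|\le1$.*

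**Lemma 3** (Location). *For every $\eta>0$ there is $\Lambda\ge1$ such that, in the tracked case, for all grid times $s\ge1/2$ and all $t\in[s,(s+2\tau)\wedge1]$,*
$$\mathbb P(\|\hat X_s-X_t\|>r/2,\ X_t\in dx)\le\eta\,dx .$$

**Lemma 4** (Inversion). *If $c_1$ is small enough, then for all $b,b'\in\mathcal H(\beta,B)$ we have $\Gamma_b\in\mathcal H(\beta,C)$ and*
$$\sup_{I_k}|b-b'|\le C\Big(\sup_{I_k}|\Gamma_b-\Gamma_{b'}|+h^\beta\Big).$$

## B Proof of main results

### B.1 Lower bound

Take a smooth function $V$ that vanishes on $[-3,5]^d$ and equals $-c|x|$ for large $|x|$, scaled so that $\nabla V\in\mathcal H(\beta,B/2)$. Let $\mu$ have density proportional to $e^{2V}$. Choose $R_0$ so that $\mu$ satisfies Assumption 2.

Fix a nonzero $\phi\in C_c^\infty((-1/2,1/2)^d)$ orthogonal to all polynomials of degree at most two. For the $h^{-d}$ cells in $[0,1]^d$, put $\phi_k=\phi((\cdot-x_k)/h)$ and
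$$\psi_k=\phi_k\quad(d=1),\qquad \psi_k=h(-\partial_2\phi_k,\partial_1\phi_k,0,\dots,0)\quad(d\ge2).$$
For $\delta=ch^\beta$ with $c$ small, the drifts
$$b_\theta=\nabla V+\sum_k\theta_k\psi_k,\qquad|\theta_k|\le\delta,$$
belong to $\mathcal H(\beta,B)$. If $d\ge2$, then $\operatorname{div}\psi_k=0$, so $\mu$ is invariant for every $b_\theta$.

For a time interval $J$, let $S_k(J)=\int_J\psi_k(X_s)\cdot dW_s$. By Girsanov's theorem, $S_k=S_k([0,1])$ is the score of one path with respect to $\theta_k$.

**Proposition 1.** *Let $\alpha\le1/5$ and $\sqrt\Delta\le h\le w$. Given the path, let $\xi_1,\dots,\xi_n$ be independent signs with means $ag_j$, where $|g_j|\le1$. Suppose that $g_j$ is a function of $X_{t_j}$ if $\iota=0$, and of $(X_{t_{j-1}},X_{t_j})$ if $\iota=1$. Then, uniformly in $\theta$,*
$$\mathcal I:=\sum_k\mathbb E\big(\mathbb E[S_k\mid\xi]\big)^2\le C(h/w)^d\,\mathsf r,\qquad\text{where }\mathsf r=(\kappa h^2)^\nu+\iota\alpha^2 .$$

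#### Proof of Proposition 1

**Step 1: reduction to one block.** If $\kappa\le1$, put $\tau=1$ and use the single block $[\sigma,\sigma']=J_0=[0,1]$. No position is revealed, and $\mathcal I_0=\mathcal I$.

If $\kappa>1$, put $\tau=\Delta\lceil\alpha^{-2}\rceil\le1$, and continue the path to time $3$ without further releases. For $0\le m<1/\tau$, define a window and a block by
$$J_m=[m\tau,(m+1)\tau]\cap[0,1],\qquad[\sigma,\sigma']=[(m-1)_+\tau,(m+2)\tau].$$
The *revealed endpoints* of the block are $X_{\sigma'}$ and, if $m\ge1$, also $X_\sigma$. They lie at distance at least $\tau$ in time from $J_m$, which will keep their own information small.

Let $\hat S_{k,m}$ be the conditional expectation of $S_k(J_m)$ given the bits and the revealed endpoints of its block. Put $\mathcal I_m=\sum_k\mathbb E\hat S_{k,m}^2$.

Fix a residue class of $m$ modulo $3$. Its blocks have disjoint interiors. By the Markov property, $\hat S_{k,m}$ is also the conditional expectation of $S_k(J_m)$ given all the bits and all the revealed endpoints of this class. It is determined by the history up to $\sigma'$, and for $m\ge1$ it is centred given the history up to $\sigma$. The variables $\hat S_{k,m}$ in one class are therefore orthogonal. Jensen's inequality now gives
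$$\mathcal I\le3\sum_m\mathcal I_m .$$

In both cases $w^2\le\tau\le2w^2$, and there are at most $2/\tau$ blocks. It thus suffices to prove
$$\mathcal I_m\le C\tau(h/w)^d\,\mathsf r. \tag{7}$$
The number $\bar n$ of bits in a block satisfies
$$a^2\bar n\le C\kappa\tau\le C. \tag{8}$$

**Step 2: expansion in the bits.** Fix a block and write $J=J_m$. Let $x$ and $y$ be the values of $X_\sigma$ and $X_{\sigma'}$, when these are revealed. Let $\varpi$ be the density of $X_{\sigma'}$ at $y$, conditionally on $X_\sigma=x$ if the latter is revealed. Put $\varpi=1$ when nothing is revealed.

Let $\mathbf E$ be $\varpi$ times the conditional expectation given the revealed endpoints. The symbol $\int_{\rm end}$ integrates a revealed $x$ against the law of $X_\sigma$, and a revealed $y$ against Lebesgue measure.

With $\Pi=\prod_j(1+a\xi_jg_j)$, the product being over the block, Bayes' formula gives
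$$\mathcal I_m=\int_{\rm end}\sum_k\operatorname{Av}\frac{(\mathbf E[S_k(J)\Pi])^2}{\mathbf E\Pi}.$$
By Jensen's inequality and (8),
$$\operatorname{Av}(\mathbf E\Pi)^{-2}\le\varpi^{-2}(1+Ca^2)^{\bar n}\le C\varpi^{-2}.$$
The Cauchy–Schwarz and Bonami inequalities then yield
$$\mathcal I_m\le C\int_{\rm end}\frac1\varpi\sum_k\sum_{\mathcal A}(3a^2)^{|\mathcal A|}T_k(\mathcal A)^2,\qquad T_k(\mathcal A)=\mathbf E\Big[S_k(J)\prod_{j\in\mathcal A}g_j\Big]. \tag{9}$$

Let $|\mathcal A|=q$. For each $j\in\mathcal A$, remove from the block the *step* $[t_{j-1},t_j]$ if $\iota=1$, or the instant $t_j$ if $\iota=0$. This leaves $q+1$ *gaps*, possibly empty. The first and last gaps are called *outer*, and the others *inner*.

For a gap $(\sigma_1,\sigma_2)$, define
$$F_s(z)\,dz=\mathbb E\Big[\prod_{j\in\mathcal A\text{ before the gap}}g_j;\ X_s\in dz\Big],\qquad s>\sigma_1,$$
$$G_s(z)\,dy=\mathbb E\Big[\prod_{j\in\mathcal A\text{ after the gap}}g_j;\ X_{\sigma'}\in dy\ \Big|\ X_s=z\Big],\qquad s<\sigma_2 .$$
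The first expectation is conditional on $x$ if $x$ is revealed. In the second, the event and $dy$ are omitted if $y$ is not revealed. Then $F$ solves the forward equation and $G$ solves the backward equation. Moreover, $|F_s|\le\bar F_s$ and $|G_s|\le\bar G_s$, where the bars denote the same functions with every $g_j$ replaced by $1$.

Consider the martingale closed by $\varphi(X_{\sigma'})\prod_{j\in\mathcal A}g_j$, for bounded $\varphi$. On the gap it equals the product of the earlier factors times $\int\varphi(y)G_s(X_s)\,dy$. Take its covariation with $S_k(J)$ and identify densities in $y$. This shows that the gap contributes to $T_k(\mathcal A)$ the amount
$$\mathcal B_k=\int_{J\cap(\sigma_1,\sigma_2)}\Phi_k(s)\,ds,\qquad\Phi_k(s)=\int F_s\,\psi_k\cdot\nabla G_s\,dz .$$
If $y$ is not revealed, the same argument applies with $\varphi=1$. A step contributes the same expression, computed with $X_{t_{j-1}}=x'$ frozen in $g_j$ and then integrated over $x'$.

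**Step 3: local bounds.** Cover $[0,1]^d$ by $O(w^{-d})$ cubes $D\subset[0,2]^d$ of side $\sqrt\tau$. Assign each cell to one cube containing its centre, and write $k\in D$. Each cube receives $O((w/h)^d)$ cells. Let $D^*$ be the concentric cube of side $5\sqrt\tau$. With times restricted to the block, put
$$\bar F_D=\sup_{\inf J-\tau/2\le s\le\sup J}\ \sup_{D^*}\bar F_s,\qquad\bar G_D=\sup_{\inf J\le s\le\sup J+\tau/2}\ \sup_{D^*}\bar G_s,\qquad M_D=\bar F_D\bar G_D .$$
Fix $k\in D$.

*Steps.* For frozen $x'$, the backward solution is bounded by $\bar G_s$. By (5), its gradient on $I_k$ is at most $C\bar G_D(t_j-s)^{-1/2}$. The absolute value of the forward factor, integrated over $x'$, is at most $\bar F_D$. Hence a step contributes at most
$$CM_Dh^d\sqrt\Delta. \tag{10}$$

*Regularity on gaps.* Put $u=(s-\sigma_1)\wedge\tau$ and $v=(\sigma_2-s)\wedge\tau$. We apply (5) to $G$ with $\varrho^2=v/2$.

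If $d\ge2$, then $\operatorname{div}b_\theta=0$ on $D^*$. Thus $\partial_sF=L_{-b_\theta}F$ there, and (5) applies to $F$ with $\varrho^2=u/2$.

If $d=1$, then (5) applies to $F\exp(-2\int_0^\cdot b_\theta)$. The bounds (5) for $F$ follow for $q=0,1$.

*Gaps when $d=1$.* We always have $|\Phi_k|\le CM_Dhv^{-1/2}$. If $u\wedge v\ge h^2$, the vanishing moments of $\phi$ give
$$|\Phi_k|\le Ch^{2+\gamma}[(FG')']_\gamma\le CM_Dh^{2+\gamma}(u\wedge v)^{-1-\gamma/2}.$$
Therefore $|\Phi_k|\le CM_Dh\,\omega_1(u\wedge v)$, where $\omega_1(t)=t^{-1/2}\{1\wedge(h^2/t)^{(1+\gamma)/2}\}$. This function is decreasing and has integral $O(h)$ over $(0,\infty)$. Since $|J|\le\tau$, we obtain
$$|\mathcal B_k|\le CM_Dh^2. \tag{11}$$

*Gaps when $d\ge2$.* Integration by parts gives
$$\Phi_k=-\int G\,\psi_k\cdot\nabla F=h\int\phi_k\,(\partial_2F\,\partial_1G-\partial_1F\,\partial_2G). \tag{12}$$
Put $\omega(t)=1\wedge(h^2/t)^{1+\gamma/2}$, which has integral $O(h^2)$. We claim that, for $u\le v$,
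$$|\Phi_k(s)|\le C\omega(u)\bar F_D\int_{I_k}|\nabla G_s|+CM_Dh^{d+2+\gamma}u^{-1/2}v^{-1-\gamma/2}\mathbf 1_{u\ge h^2}. \tag{13}$$
For $u<h^2$, this follows from the definition of $\Phi_k$. For $u\ge h^2$, use the last expression in (12) in three stages.

1. Replace $\nabla F$ by its affine Taylor polynomial at $x_k$. The remainder is at most $C\bar F_Dh^{1+\gamma}u^{-1-\gamma/2}$, which gives the first term of (13).
2. That polynomial is bounded on $I_k$ by $C\bar F_Du^{-1/2}$. Replacing $\nabla G$ by its affine Taylor polynomial therefore costs the second term.
3. What remains is the integral of $\phi_k$ against a quadratic polynomial, which is zero.

By (12), the bound (13) also holds for $v\le u$, with $(F,u)$ and $(G,v)$ exchanged.

**Step 4: summation over gaps when $d\ge2$.**

*Outer gaps.* If $x$ is not revealed, then on the first gap $F$ is the invariant density. It is constant on $[0,1]^d$, so $\mathcal B_k=0$ by (12). If $y$ is not revealed, then on the last gap $G=1$, and again $\mathcal B_k=0$.

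A gap adjacent to a revealed endpoint has $u=\tau$ throughout $J$, or $v=\tau$ throughout $J$. Then (5) and (13) give $|\mathcal B_k|\le CM_Dh^{d+2}/w$. This case requires $\kappa>1$, so that $w^{-2}\le\kappa^2\tau$. Consequently, every outer gap satisfies
$$\sum_{k\in D}\mathcal B_k^2\le CM_D^2w^dh^d\,\tau\kappa^2h^4. \tag{14}$$

*Inner gaps.* Split $\mathcal B_k=\mathcal B_k^-+\mathcal B_k^+$ according to whether $u\le v$ or $u>v$. Put $\lambda=(\sigma_2-\sigma_1)\wedge\tau$. The time integral has length at most $\lambda$, and $v\ge\lambda/2$ whenever $u\le v$. By (13) and Cauchy–Schwarz,
$$(\mathcal B_k^-)^2\le Ch^{d+2}\bar F_D^2\int_{J\cap(\sigma_1,\sigma_2)}\omega(u)\int_{I_k}|\nabla G_s|^2\,dz\,ds+CM_D^2h^{2d+4}\,\frac{h^{2\gamma}}{\lambda^{1+\gamma}}\mathbf 1_{\lambda\ge h^2}.$$

Now vary the element of $\mathcal A$ that immediately precedes the gap, keeping the others fixed. This changes $\sigma_1$ and $F$, but it does not change $G$. Since $\Delta\le h^2\le\tau$ and the block has length at most $3\tau$,
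$$\Delta\sum_{\sigma_1<s}\omega(u)\le Ch^2,\qquad\Delta\sum_{\sigma_1<\sigma_2}\frac{h^{2\gamma}}{\lambda^{1+\gamma}}\mathbf 1_{\lambda\ge h^2}\le C .$$
We also have the energy estimate
$$\int_{J\cap(-\infty,\sigma_2)}\sum_{k\in D}\int_{I_k}|\nabla G_s|^2\,dz\,ds\le C(w^d+\tau w^{d-2})\bar G_D^2\le Cw^d\bar G_D^2 .$$
To obtain it, take a cutoff $\zeta$ supported in $D^*$, equal to $1$ on the cells of $D$, with $|\nabla\zeta|\le C/w$. Multiply the backward equation by $\zeta^2G$ and integrate by parts.

These bounds give
$$\sum_{\sigma_1}\sum_{k\in D}(\mathcal B_k^-)^2\le CM_D^2w^dh^{d+4}/\Delta. \tag{15}$$
The same bound holds for $\mathcal B_k^+$. There we vary the element following the gap, and use the energy estimate for $F$.

**Step 5: summation over $\mathcal A$.** Put $\mathsf x=3a^2\bar n$, so that $\mathsf x\le C\kappa\tau\le C$ by (8). There are at most $\bar n^q/q!$ sets of size $q$. For each of them, $T_k(\mathcal A)$ is a sum of at most $2q+1$ contributions. We claim that
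$$\sum_{k\in D}\sum_{\mathcal A}(3a^2)^{|\mathcal A|}T_k(\mathcal A)^2\le CM_D^2w^dh^d\,\tau\,\mathsf r. \tag{16}$$

Let $d=1$. By (10), (11) and $\Delta\le h^2$, the left side is at most
$$CM_D^2wh^3\sum_q(2q+1)^2\frac{\mathsf x^q}{q!}.$$
If $\kappa\le1$, the term $q=0$ is absent, because $\mathbb ES_k=0$. If $\kappa>1$, then $\kappa\tau\ge1$. In both cases the series is $O(\kappa\tau)$, which proves (16).

Let $d\ge2$. The outer gaps are covered by (14). Steps occur only if $\iota=1$, and by (10) they contribute at most
$$CM_D^2w^dh^d\Delta\sum_{q\ge1}q(2q+1)\frac{\mathsf x^q}{q!}\le CM_D^2w^dh^d\,\tau\alpha^2 .$$
For an inner gap, fix its rank and the $q-1$ indices that are not summed in (15). The inner gaps then contribute at most
$$CM_D^2w^dh^{d+4}\,\frac{a^2}\Delta\sum_{q\ge2}q(2q+1)\frac{\mathsf x^{q-1}}{(q-1)!}\le CM_D^2w^dh^d\,\tau\kappa^2h^4 .$$
This proves (16).

**Step 6: integration over the endpoints.** There are $O(w^{-d})$ cubes. By (9) and (16), the bound (7) therefore follows from
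$$\int_{\rm end}M_D^2/\varpi\le Cw^{-d}. \tag{17}$$
Since $\mu$ has a bounded density, Lemma 1 shows that all marginal densities are bounded. This proves (17) when $\kappa\le1$.

Let $\kappa>1$, and let $z$ be the centre of $D$. If $m\ge1$, the elapsed times in $\bar F_D$ and $\bar G_D$ lie in $[\tau/2,2\tau]$, and $\varpi=p_{3\tau}(x,y)$. Put $\mathsf s=(|x-z|^2+|y-z|^2)/\tau$. Lemma 1 and the inequality $|x-y|^2/(6\tau)\le\mathsf s/3$ give
$$M_D^2\le Cw^{-4d}e^{-2\mathsf s/5},\qquad1/\varpi\le Cw^de^{7\mathsf s/20}.$$
As $2/5>7/20$, integration over $x$ and $y$ gives (17).

If $m=0$, then $M_D^2\le Cw^{-2d}e^{-2|y-z|^2/5\tau}$. The density of $\mu$ is bounded below on $D$ and $\sigma'=2\tau$, so $\varpi\ge ce^{-|y-z|^2/3\tau}$. Integration over $y$ again gives (17). ∎

#### Proof of Theorem 1

Take $h=1/\lfloor1/h^\star_\iota\rfloor$, which lies in $[h^\star_\iota,2h^\star_\iota]$. Then $h^2\ge\Delta$ and $Nh^{2\beta+d}\rho_\iota(h)\le C$. We first dominate the public data by an experiment whose Fisher information has trace at most $CN\rho_\iota(h)$.

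Suppose that $h>w$ or $\alpha>1/5$. Then $\kappa h^2\ge1/25$, and so $\rho_\iota(h)\ge c$. Reveal the whole paths. The trace is $N\,\mathbb E\int_0^1\sum_k|\psi_k(X_s)|^2ds\le CN$.

Otherwise, apply Lemma 2 to each kernel in turn, and reveal the bits and the public randomness. Given the public data of the earlier individuals, the public randomness of individual $i$ has a law that does not depend on $\theta$. Given this randomness as well, the bits of individual $i$ satisfy the assumptions of Proposition 1, and their score is $\mathbb E[S_k\mid\xi]$.

The likelihood is smooth in $\theta$ and bounded away from zero, and the scores of the individuals are martingale differences. Their informations therefore add. Since $(h/w)^d\mathsf r\le2\rho_\iota(h)$ for $h\le w$, the trace is at most $CN\rho_\iota(h)$.

Given an estimator $\hat b$, let $\hat\theta_k$ be its $L^2$ projection coefficient on $\psi_k$. The loss is at least $ch^d\sum_k(\hat\theta_k-\theta_k)^2$. Put independent van Trees priors on the $\theta_k$. Apply the van Trees inequality to each coordinate given the others, and then Jensen's inequality. This gives
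$$\mathcal R_\iota\ge\frac c{Nh^d\rho_\iota(h)+\delta^{-2}}\ge ch^{2\beta}.\qquad∎$$

### B.2 Upper bound

#### Proof of Theorem 2

The constants are chosen in the following order: $c_1$ from Lemma 4, a small $\eta\le c_0/2$ specified in Step 3, and $\Lambda$ from Lemma 3.

We may assume that $h^\star_\iota$ is smaller than a suitable constant, since otherwise $\hat b=0$ suffices. Take $h=1/\lfloor1/h^\star_\iota\rfloor$. Then $Nh^{2\beta+d}\rho_\iota(h)\ge1$, and Assumption 3 gives $\Delta/h^2\le h^{4\epsilon}$. For small $h$, the untracked case forces $\kappa\le C$. In both cases, therefore,
$$h\le r\asymp h\vee w,\qquad h^2\le\tau\asymp r^2,\qquad\tau\le C(h^2+1/\kappa),\qquad\sum_kA_k(s)\le C(r/h)^d. \tag{18}$$
Let $\mathcal F_t$ be generated by the path up to time $t$ and by the noise used to locate the path. All other Laplace variables are independent of the path and of the $A_k$. Hence the proxies for $Y_k$ and $\Sigma_k$ are unbiased.

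**Step 1: from moments to risk.** Steps 2 and 3 show that, for some $\Theta_k$ bounded by a constant, which we take as $C_1$,
$$\mathbb EY_k=(\mathbb E\Sigma_k)\Theta_k+O(h^\beta),\qquad|(\mathbb E\Sigma_k)^{-1}|\le C. \tag{19}$$
Let $\mathsf v_k$ be the sum of the variances of the entries of one individual's proxies for $Y_k$ and $\Sigma_k$. The definition of $\hat\Theta_k$ gives
$$c|\hat\Theta_k-\Theta_k|\le2|\bar Y_k-\bar\Sigma_k\Theta_k|+2C_1|\bar\Sigma_k-\mathbb E\Sigma_k|.$$
Thus $\mathbb E|\hat\Theta_k-\Theta_k|^2\le C(h^{2\beta}+\mathsf v_k/N)$.

The entries of $\Theta_k$ will be the Taylor coefficients of $b$ if $d=1$, and of $\Gamma_b$ if $d\ge2$. Using Lemma 4 in the second case, we obtain
$$\mathbb E\int_{[0,1]^d}|\hat b-b|^2\le C\Big(h^{2\beta}+\frac{\bar{\mathsf v}}N\Big),\qquad\bar{\mathsf v}=h^d\sum_k\mathsf v_k. \tag{20}$$

**Step 2: the case $d\ge2$.** Define $m_k(x)\,dx=\Delta\sum_t\mathbb E[A_k(t);X_t\in dx]$. Lemmas 1 and 3 give $c\le m_k\le C$ on $I_k$. By the Markov property,
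$$\mathbb EY_k=h^{-d}\int m_k\,\mathbf m_k\Gamma_b^\top,\qquad\mathbb E\Sigma_k=h^{-d}\int m_k\,\mathbf m_k\mathbf m_k^\top .$$
Since $\Gamma_b\in\mathcal H(\beta,C)$, this proves (19).

We first bound the variances without the Laplace noise in the proxies. In (3), split $\varsigma_t$ into $\sqrt\ell\,\Gamma_b(X_t)$ and a remainder that is centred given $\mathcal F_t$. The first part of $Y_k$ is bounded by $Ch^{-d}$ and has expected modulus $O(1)$, so its second moment is $O(h^{-d})$. The same holds for $\Sigma_k$.

The summands containing the remainder have second moment $O(h^d)$, and are uncorrelated at lags of at least $\ell$. They contribute at most
$$C\frac{\Delta^2}{h^{2d}\ell}\cdot\frac1\Delta\cdot\frac\ell\Delta\cdot h^d=Ch^{-d}.$$

Next put $\mathsf p_k=\Delta\sum_t\mathbb EA_k(t)$, so that $h^d\sum_k\mathsf p_k\le Cr^d$ by (18). Condition on the path and the $A_k$. The terms of the proxies that are linear in the noise have variance at most
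$$C\frac{\Delta^2}{h^{2d}\ell}\cdot\frac{\mathsf p_k}{\Delta\alpha^2}=\frac{C\mathsf p_k}{h^{2d}\kappa\ell}.$$
For the noise at time $t+u$, this uses Jensen's inequality for the average over $u$.

The one-point scheme also contains products of two noise variables. These are orthogonal for distinct pairs $(t,u)$, and contribute at most $C\mathsf p_kh^{-2d}(\kappa\ell)^{-2}$. We conclude that
$$\bar{\mathsf v}\le Ch^{-d}\Big(\frac rh\Big)^d\times\begin{cases}1+(\kappa h^2)^{-2}&\text{for the one-point scheme},\\ \alpha^{-2}&\text{for the two-point scheme}.\end{cases} \tag{21}$$

**Step 3: the case $d=1$.** Write $Y^{(e)}=\sum_{s\in\mathcal S}Y_s$ according to the terms of $\chi_e$, and put $\chi^s(t)=\chi((t-s)/\tau)$. Since $\partial_tP_tf=P_t(\frac12f''+bf')$,
$$\mathbb E[Y_s\mid\mathcal F_s]=A_e(s)\,\Delta\sum_t\Big\{\chi^s(t)P_{t-s}(bf')(X_s)-\frac d{dt}\big[\chi^s(t)P_{t-s}f(X_s)\big]\Big\}.$$
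The last term is a Riemann sum of a smooth, compactly supported function with integral zero. By (6) and the Euler–Maclaurin formula, it is at most $C_q(\Delta/\tau)^q$ for every $q$. Its sum over $s$ is at most $C_qh^{4\epsilon q-2}$, which is $O(h^\beta)$ for $q$ large.

Define $m_e(x)\,dx=\Delta\sum_t\mathbb E[\chi_e(t);X_t\in dx]$. Then $m_e\le C$, and
$$\mathbb EY^{(e)}=\int m_e\,b\,f'+O(h^\beta),\qquad\mathbb E\Sigma^{(e)}=\int m_e\,f'\,\mathbf m^\top .$$
Expanding $b$ on the cells that support $f'$ gives the first part of (19).

Lemmas 1 and 3 give $m_e\ge c$ on $I_e$. In the tracked case, the points of $I_{e'}$ are at distance at least $5r/2$ from $x_e$ modulo $1$. Lemma 3 therefore also gives $m_e\le C\eta$ on $I_{e'}$. These constants do not depend on $\eta$. The diagonal blocks of $\mathbb E\Sigma_k$ are thus uniformly positive definite, while its off-diagonal blocks are $O(\eta)$. Fixing $\eta$ small proves the second part of (19).

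For the variances, put $\mathsf p_e=\tau\sum_{s\in\mathcal S}\mathbb EA_e(s)$. There are three contributions.

- The variables $\Sigma^{(e)}$ and $\sum_s\mathbb E[Y_s\mid\mathcal F_s]$ are bounded by $C/h$ and have expected modulus $O(1)$. Their second moments are $O(1/h)$.
- The variables $Y_s-\mathbb E[Y_s\mid\mathcal F_s]$ are orthogonal, and $|Y_s|\le CA_e(s)\tau h^{-2}$. They contribute at most $C\mathsf p_e\tau h^{-4}$.
- The Laplace noise contributes at most $C\mathsf p_e\kappa^{-1}(r^2h^{-2}\tau^{-2}+h^{-4})\le C\mathsf p_e\kappa^{-1}h^{-4}$.

By (18), it follows that
$$\bar{\mathsf v}\le Ch^{-1}\,\frac rh\,\big(1+(\kappa h^2)^{-1}\big). \tag{22}$$

**Step 4: conclusion.** If $h\ge w$, then $r\asymp h$ and $\kappa h^2\ge1$. The one-point schemes give $\bar{\mathsf v}\le Ch^{-d}$.

If $h<w$, then $r\asymp w$ and $\kappa h^2\le1$. For $d\ge2$, use the better admissible scheme in (21). For $d=1$, use (22) and the inequality $\alpha^2=\kappa\Delta\le\kappa h^2$.

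In every case, $\bar{\mathsf v}\le Ch^{-d}/\rho_\iota(h)\le CNh^{2\beta}$. The theorem follows from (20). ∎

### B.3 Proof of the corollaries

Corollary 1 follows by solving (2) for each term of $\rho_\iota$. For $d=1$, the term $\alpha^2$ can be dropped because $h^2\ge\Delta$.

For Corollary 2, put $h_N=N^{-1/(2\beta+d)}$, so that $h_N\le h^\star_\iota$. For $t\ge1$, we have $\rho_\iota(h)\le\rho_\iota(th)\le t^{d+4}\rho_\iota(h)$. Hence $h^\star_\iota=O(h_N)$ if and only if $\rho_\iota(h_N)$ stays bounded away from zero. Since $h_N\to0$ and $h_N/w=h_N\vee\sqrt\kappa\,h_N$, this holds if and only if $\liminf\kappa h_N^2>0$. ∎

## C Proof of preliminary results

### C.1 Proof of Lemma 1

Let $U$ be a Brownian bridge from $x$ to $y$ on $[0,t]$. By Girsanov's theorem, the ratio of $p_t(x,y)$ to the heat kernel is
$$\mathbb E\exp\Big(\int_0^tb(U_s)\cdot dU_s-\frac12\int_0^t|b(U_s)|^2ds\Big).$$
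The drift of $U$ is $(y-U_s)/(t-s)$. The integral of its modulus is at most $|x-y|+\Xi$, where $\Xi=\int_0^t|U_s-\mathbb EU_s|(t-s)^{-1}ds$.

Each coordinate of $U_s$ has variance at most $t-s$. Jensen's inequality for the normalized measure $(t-s)^{-1/2}ds$ therefore bounds each exponential moment of $\Xi$, uniformly in $t\le3$. The martingale part of $\int b\cdot dU$ has bounded quadratic variation. The lower bound now follows from Jensen's inequality, and the upper bound from Cauchy–Schwarz.

The bounds on the density of $X_t$ follow by integrating against $\mu$ and using Assumption 2. The last claim follows from $\int p_{t-u}(z,x)|x-z|^2dz\le C(t-u)$. ∎

### C.2 Proof of Lemma 2

Fix an input $x_0$, and let $Q_0=Q(\cdot\mid x_0)$. Let $q(\cdot\mid x)\in[e^{-\alpha},e^\alpha]$ be a jointly measurable density of $Q(\cdot\mid x)$ with respect to $Q_0$.

Draw $\zeta$ and $\zeta'$ publicly and independently from $Q_0$. Set $g(x)=2(q(\zeta\mid x)-1)/a$, so that $|g|\le1$ and $\mathbb P(\xi=1\mid x,\zeta)=q(\zeta\mid x)-\frac12$. Output $\zeta$ if $\xi=1$, and $\zeta'$ otherwise. The output has law
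$$\big(q(\cdot\mid x)-\tfrac12\big)Q_0+\tfrac12Q_0=Q(\cdot\mid x).\qquad∎$$

### C.3 Proof of Lemma 3

We treat one coordinate, and conclude by a union bound. The averaging windows have length $\tau_l=2^{l_0-l}\tau\le r\le1/8$, so Lemma 1 applies throughout them. Separating the motion of the path from the noise gives
$$\mathbb E\big[|\bar e_l-e_l(X_t)|^2;X_t\in dx\big]\le C\Big(4^l\tau_l+\frac{2^{(l_0-l)/2}}{\kappa\tau_l}\Big)dx\le\frac C\Lambda\,2^{-(l_0-l)/2}dx .$$
By Markov's inequality, the density of $X_t$ on the event $\{\max_l|\bar e_l-e_l(X_t)|>1/4\}$ is at most $C/\Lambda$.

Outside this event, $|e_l(\hat X_s)-e_l(X_t)|\le1/2$ for every $l\le l_0$. Hence $\|2^l(\hat X_s-X_t)\|\le1/8$ for every $l\le l_0$. If $\|y\|\le2^{-l}/8$, then $\|2^{l+1}y\|=2^{l+1}\|y\|$. Induction on $l$ therefore gives $\|\hat X_s-X_t\|\le r/8$. It remains to take $\Lambda\ge C/\eta$. ∎

### C.4 Proof of Lemma 4

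Let $\varsigma$ be the variable $\varsigma_0$ computed from a standard Brownian motion $W$. For a bounded continuous vector field $v$, put
$$\mathcal E(v)=\exp\Big(\int_0^\ell v(W_s)\cdot dW_s-\frac12\int_0^\ell|v(W_s)|^2ds\Big),\qquad\Psi(v)=\ell^{-1/2}\,\mathbb E[\varsigma\,\mathcal E(v)].$$
Girsanov's theorem gives $\Gamma_b(x)=\Psi(b(x+\cdot))$, and symmetry gives $\Psi(0)=0$.

The derivative of $\mathcal E$ of order $q\ge1$ equals $\mathcal E(v)$ times a sum of products of terms $\int_0^\ell v_i\cdot(dW-v\,ds)$ and $\int_0^\ell v_i\cdot v_j\,ds$. Each of the $q$ directions appears once in each product. By Hölder's and Burkholder's inequalities, this derivative has norm $O(\ell^{q/2})$ in $L^1$, uniformly on bounded sets.

Thus $\Psi$ and all its derivatives are bounded on bounded sets, uniformly in $\ell$. The map $x\mapsto b(x+\cdot)$ is of class $C^\beta$ for the supremum norm. The chain rule gives $\Gamma_b\in\mathcal H(\beta,C)$.

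For the second claim, put $\|v\|_\ell^2=\ell^{-1}\mathbb E\int_0^\ell|v(W_s)|^2ds$. Since $\|\mathcal E(v)-1\|_{L^2}\le C\sqrt\ell$, the formula for the first derivative yields
$$|D\Psi(0)v_1|\le C\|v_1\|_\ell,\qquad|(D\Psi(v)-D\Psi(0))v_1|\le C\sqrt\ell\,\|v_1\|_\ell. \tag{23}$$
In particular, $b\mapsto\Gamma_b$ is continuous on $\mathcal H(\beta,B)$ for locally uniform convergence. This justifies the use of a dense sequence in Section 3.1.

If $v_1$ is constant, Gaussian integration by parts gives $D\Psi(0)v_1=\lambda_0v_1$, where
$$\lambda_0=\frac\Delta\ell\sum_{u\in\{\Delta,\dots,\ell\}}\frac u\ell\,e^{-u/2\ell}\ge\frac14 .$$

Let $T$ be the Taylor polynomial of $b-b'$ of degree $\bar\beta$ at $x_k$, and put $\mathsf t=\sup_{I_k}|T|$. Taylor's formula and the equivalence of norms on polynomials give, for $x\in I_k$,
$$\|(b-b')(x+\cdot)-T(x)\|_\ell\le C\big(h^\beta+\mathsf t\sqrt\ell/h\big).$$
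Integrate $D\Psi$ along the segment from $b'(x+\cdot)$ to $b(x+\cdot)$. By (23) and $\ell\le c_1h^2$,
$$|\Gamma_b(x)-\Gamma_{b'}(x)-\lambda_0T(x)|\le C\big(h^\beta+\sqrt{c_1}\,\mathsf t\big).$$
Choose $c_1$ so that $C\sqrt{c_1}\le1/8$. Then $\mathsf t\le C(\sup_{I_k}|\Gamma_b-\Gamma_{b'}|+h^\beta)$. Since $\sup_{I_k}|b-b'|\le\mathsf t+Ch^\beta$, the lemma follows. ∎
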